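# The Cauchy problem for ghost-free massive gravity and bigravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vacuum equations of dRGT massive gravity and of Hassan–Rosen bigravity are locally well posed in Sobolev spaces, with finite speed of propagation. All mass terms are allowed, no symmetry is assumed, and no regularizing terms are added. The result holds for all data satisfying an open, pointwise algebraic condition. The condition holds near Minkowski space when $m^2>0$, and near (anti-)de Sitter space when $m^2>\max(0,2\Lambda/3)$. Below the Higuchi bound, generic models have non-real characteristics arbitrarily close to the vacuum.

## 1. Introduction

The massive gravity of de Rham, Gabadadze and Tolley [1] and the bigravity of Hassan and Rosen [2] have enough constraints to leave five and seven degrees of freedom. Whether their initial value problems are well posed has remained open.

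### Known results

- Deser, Sandora, Waldron and Zahariade [3], extending [4], found covariant constraints and a characteristic matrix for all dRGT parameters. They did not establish hyperbolicity.
- De Rham, Kożuszek, Tolley and Wiseman [5] gave an evolution scheme for $\beta_3=0$. Its short-distance behaviour is controlled by added diffusion terms.
- The strongest result for the unmodified equations is due to Kożuszek and Wiseman [6]; see also the review [7]. They treat the minimal model ($\beta_2=\beta_3=0$, flat reference metric). Their system is strongly hyperbolic at Minkowski space, and its symbol is diagonalizable for generic nearby backgrounds and generic wave directions. They conjecture well-posedness in a full neighbourhood of Minkowski space.
- For $\beta_3=0$, two modes always propagate on the metric light cone [8]. That paper leaves the description of the other three open.
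- In bigravity, the constraints obey a symmetric hyperbolic system [9]. A BSSN formulation exists [10], but its well-posedness has not been established.

Generic diagonalizability does not give an existence theorem. Even a bounded symmetrizer is insufficient for that [11].

### What is new

We prove nonlinear existence, uniqueness and continuous dependence for both theories, with all mass terms. The minimal case gives the well-posedness conjectured in [6], through a different formulation from theirs. We also show that the characteristics of all physical modes are governed by one explicit *symmetric* form. The results are local in time and do not include matter.

### Method

We use the main idea of Abalos [12], which builds on [13, 14]. The off-shell identities of a constrained system intertwine the symbol of the evolution equations with that of the subsidiary system. The constraint velocities can then be chosen away from the physical ones.

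In [12] this is done for constant coefficients, with pseudodifferential reductions. We realize it by a nonlinear differential system, partly using divergence cleaning [15]. We take the covariant constraints, and the use of curvature as an unknown, from [3]. The idea of controlling a cluster of crossing physical speeds by a definite form was used for Horndeski and Lovelock theories by Kovács and Reall [16]. The identity that provides such a form here is Lemma 2.

## 2. Setting and results

### 2.1 Notation

Let $V=\mathbb R^{1,3}$, with signature $(-+++)$, orthonormal basis $v_a$, and $\mathsf v=v_0v_1v_2v_3$. Let $\Omega^{p,q}$ be the space of $p$-forms with values in $\Lambda^qV$. Juxtaposition means the wedge product in both factors, so $XY=(-1)^{pp'+qq'}YX$. We identify $\Omega^{4,4}$ with $\mathbb R$ using $dt\,dx^1dx^2dx^3\,\mathsf v$.

A bivector $\lambda=\frac12\lambda^{ab}v_av_b$ acts by $(\lambda\cdot\xi)^a=\lambda^{ab}\xi_b$. Contraction of a form with a tangent vector $X$ is $\iota_X$. Contraction of the $\Lambda V$ factor with $v_a$ is $j_a$. For a coframe $e\in\Omega^{1,1}$ put $j_e=e^aj_a$. Then
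$$j_e(XY)=(j_eX)Y+(-1)^{p+q}X\,j_eY\qquad(X\in\Omega^{p,q}).$$
For a covector $\kappa$, define $\kappa_e\in V$ by $\langle\kappa_e,e\rangle=\kappa$.

Forms split as $\theta=\underline\theta+dt\wedge\theta_0$, with $\underline\theta$ and $\theta_0$ spatial. The spatial exterior derivative is $\underline d$, and $\delta$ is its Euclidean adjoint. The letter $k$ denotes a nonzero spatial covector. A dot denotes a first variation.

### 2.2 The equations

A *state* is a tuple $u=(e,\omega,R,f,\bar\omega,\bar R)$. Here $e,f$ are invertible coframes, $\omega,\bar\omega\in\Omega^{1,2}$, and $R,\bar R\in\Omega^{2,2}$. The two metrics are $g=\eta_{ab}e^a\otimes e^b$ and $\bar g=\eta_{ab}f^a\otimes f^b$.

In vierbein form [17] the Lagrangian is $\frac\mu2e^2R+\frac{\bar\mu}2f^2\bar R+U$, with $\mu,\bar\mu>0$ and
$$U=-\sum_{r=0}^4\beta_r\frac{e^{4-r}f^r}{(4-r)!\,r!}.$$
Since $e$ and $f$ commute, $U$ is an ordinary polynomial. Subscripts on $U$ and $M$ denote partial derivatives. Put
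$$M=U_{ef}=-\tfrac12(\beta_1e^2+2\beta_2ef+\beta_3f^2),\qquad K=\omega-\bar\omega,\qquad E(\lambda)=\lambda_{ab}e^af^b.$$

Let $Q$ be the antiderivation on polynomials in $u$ given by
$$Qe=-\omega\cdot e,\qquad Q\omega=R-\tfrac12[\omega,\omega],\qquad QR=-[\omega,R],$$
and likewise for $f,\bar\omega,\bar R$. Set $\Psi=du-Qu$. The equation $\Psi=0$ says that $\omega,\bar\omega$ are the Levi-Civita connections and $R,\bar R$ are their curvatures.

Let $\Phi(u)$ be the following list of forms:
$$\begin{aligned}
G&=\mu eR+U_e,& B&=\mu j_eR,\\
\bar G&=\bar\mu f\bar R+U_f,& \bar B&=\bar\mu j_f\bar R,\\
F&=e_af^a,& F'&=QF=K_{ab}e^af^b,\\
W&=MK,& W'&=QW=M\big(R-\bar R-\tfrac12[K,K]\big)-(K\cdot e)M_eK.
\end{aligned}$$

A *solution of bigravity* is a $C^2$ field of states with $\Psi=0$ and $F=G=\bar G=0$. These are the usual metric equations, with $e^{-1}f$ the self-adjoint square root of $g^{-1}\bar g$.

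In *massive gravity*, $(f,\bar\omega,\bar R)$ is the geometry of a given smooth reference metric, which need not be flat. We treat both theories together. For massive gravity, omit $\bar G,\bar B$, all terms containing $\bar\mu$ or the amplitude $\bar h$ below, and all variations of $f,\bar\omega,\bar R$. Put $n=5$ for massive gravity and $n=7$ for bigravity.

We write $O(\cdot)$ for an expression linear in its arguments, with coefficients depending smoothly on the fields.

**Lemma 1.** Every state satisfies
$$j_eG=eB+FM,\qquad j_f\bar G=f\bar B-FM.\tag{1}$$
Every $C^2$ field of states satisfies
$$d\Phi=O(\Phi,\Psi),\qquad d\Psi=O(\Phi,\Psi).\tag{2}$$
It is a solution if and only if $\Psi=0$ and $\Phi=0$.

*Proof.* Equation (1) follows from $j_ee=j_ff=0$ and $j_ef=-j_fe=F$.

For any polynomial $P$ we have $dP=QP+O(\Psi)$. Also $Q^2e=j_eR$ and $Q^2f=j_f\bar R$, while $Q^2$ kills the other generators. This proves (2) for $\Psi,F,F',W,W'$.

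Next, $QB+\omega\cdot B=0$. Since $j_fK=K\cdot f$,
$$QG+\omega\cdot G=M(K\cdot f)=j_fW+FM_eK.\tag{3}$$
The same holds with the two metrics exchanged, which completes (2).

On a solution, $Q^2u=d^2u=0$ gives $B=\bar B=0$, and $F'=dF=0$. Then (3) gives $f^a\wedge W=0$ for all $a$. Hence $W=0$ and $W'=dW=0$. ∎

A state is *admissible* if $\Phi(u)=0$.

Some components $\mathsf b(t,x)$ of $u$ are prescribed smooth functions. In massive gravity, $\mathsf b=(f,\bar\omega,\bar R)$. In bigravity, $\mathsf b=(f_0,\bar\omega_0)$ fixes the gauge. For example, any smooth solution can be brought to $\partial_tf_0=0$, $\bar\omega_0=0$ near $t=0$: use $\bar g$-geodesics as time lines and transport the frame parallel along them.

*Initial data* on an open set $\Sigma\subset\{t=0\}$ are a field of states with the prescribed $\mathsf b$, satisfying $\Phi=0$ and $\underline\Psi=0$. By Lemma 1, these conditions are necessary.

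### 2.3 The physical symbol

Fix an admissible state for which $E:\Lambda^2V\to\Lambda^2T^*$ is invertible, and a covector $\kappa\ne0$. Define the vector $X$ by $\iota_Xe=\kappa_f$. Put
$$J=K_{ab}\,\kappa_f^a f^b,\qquad I=\kappa_fM_eK.$$
Let $w$ be the variation of $W'$ under $\dot e=\kappa\kappa_f$, $\dot R=\kappa\,\iota_XR$, with all other variables fixed.

An *amplitude* $\chi=(h,\bar h,\alpha,\varphi)$ consists of two symmetric tensors, a covector and a scalar. We write the tensors as $h=h^a{}_be^bv_a$ and $\bar h=\bar h^a{}_bf^bv_a$. Let $\mathbb X$ be the space of amplitudes. With $\lambda=E^{-1}(\kappa\alpha+\varphi J)$, define the quadratic form
$$\begin{aligned}
\mathcal S_\kappa(\chi)={}&\kappa\kappa_e(\mu eh^2-2\varphi Mh)+\kappa\kappa_f(\bar\mu f\bar h^2+2\varphi M\bar h)\\
&+E(\lambda)(M\lambda+2\varphi I)-\varphi^2(JI+w).
\end{aligned}\tag{4}$$
It is quadratic in $\kappa$, and it depends on the connections only through $K$.

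Let $\mathbb G_\kappa$ consist of the amplitudes with $\varphi=0$, with $\alpha$ proportional to $\kappa$, and with each of $h,\bar h$ a symmetrized product of $\kappa$ and some covector. Proposition 3 will show that $\mathbb G_\kappa\subset\ker\mathcal S_\kappa$. The space of *polarizations* is
$$N_\kappa=\ker\mathcal S_\kappa/\mathbb G_\kappa.$$

**Definition.** An admissible state is *regular* if:

- **(R1)** $dt$ is timelike for both metrics, and $E$ is invertible.
- **(R2)** $N_{dt}=0$, and $N_k=0$ for every spatial $k\neq0$.
- **(R3)** For every such $k$, $\sum_{\tau\in\mathbb R}\dim N_{\tau dt+k}=2n$, and $\partial_\tau\mathcal S_{\tau dt+k}$ is definite on each nonzero $N_{\tau dt+k}$.

The derivative in (R3) is well defined on $N_\kappa$, as one sees by differentiating $\mathcal S_\kappa\mathbb G_\kappa=0$. Thus regularity asks that the physical speeds be finite, real, nonzero and of definite type. They may cross in any manner.

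### 2.4 Results

**Theorem A.** Let the $\beta_r$ be arbitrary and let $s\ge4$ be an integer. Let $u^{\rm in}\in H^s_{\rm loc}$ be initial data that are regular at $x_0$. There are $\rho,T,c_1,\varepsilon,C>0$ such that the following holds for all initial data within distance $\varepsilon$ of $u^{\rm in}$ in $H^s(B_{2\rho}(x_0))$.

1. There is a solution of class $C^0_tH^s\cap C^1_tH^{s-1}$ on
$$\mathcal C=\{|t|\le T,\ |x-x_0|+c_1|t|\le\rho\}.$$
It is smooth if the data are smooth.
2. It is the only solution with these data and this $\mathsf b$, on $\mathcal C$ or on any smaller cone of the same form.
3. Two such solutions satisfy, on the slices of $\mathcal C$,
$$\|u_1(t)-u_2(t)\|_{L^2}\le C\|u_1^{\rm in}-u_2^{\rm in}\|_{L^2(B_{2\rho})}.$$
The solution map is continuous into $C^0_tH^{s'}$ for every $s'<s$.

Consequently, data that are regular everywhere have a locally unique solution in a neighbourhood of $\Sigma$. Regularity is an open condition among admissible states.

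There is no smallness assumption in Theorem A.

Now suppose that $g=\bar g$ of constant curvature is a solution, that is,
$$\beta_0+3\beta_1+3\beta_2+\beta_3=\mu\Lambda,\qquad \beta_1+3\beta_2+3\beta_3+\beta_4=\bar\mu\Lambda.$$
The second relation is omitted in massive gravity. Any proportional vacuum has this form after rescaling $f$. The *vacuum states* are
$$e=f=dx^av_a,\qquad K=0,\qquad R=\bar R=\tfrac\Lambda6e^2.$$
The Fierz–Pauli mass is $m^2=(\beta_1+2\beta_2+\beta_3)(\mu^{-1}+\bar\mu^{-1})$.

**Theorem B.**

1. If $m^2>\max(0,2\Lambda/3)$, every admissible state with $(e,f,K,R,\bar R)$ close enough to the vacuum values is regular.
2. If $\Lambda=0$, $m^2>0$ and $\mathsf b$ has its Minkowski value, all initial data close enough to Minkowski data in $H^s(\mathbb R^3)$ have a unique solution on a common slab $[-T,T]\times\mathbb R^3$. It depends continuously on the data as in Theorem A.
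3. If $0\ne m^2<2\Lambda/3$ and $\beta_1\ne\beta_3$, there are admissible states arbitrarily close to the vacuum with $N_{\tau dt+k}\ne0$ for some real $k$ and non-real $\tau$.

Section 8 shows that in massive gravity the small data in part 2 form a manifold tangent to the full space of linearized data.

### 2.5 Quoted results

A *symmetrizer* of a matrix family $A$ is a family of positive definite inner products for which $A$ is self-adjoint. We use two standard results on systems with principal part $\partial_t-A^i\partial_i$. In both, $A^ik_i$ is assumed to have a uniformly positive symmetrizer that is smooth on $|k|=1$.

**(H1)** ([18, §5.2], [19, Ch. 7].) Consider $\partial_tv=A^i(t,x,v)\partial_iv+a(t,x,v)$ on $\mathbb R^3$. Suppose the coefficients and the symmetrizer are smooth. For large $|x|$, suppose they are independent of $(t,x)$ and $a(t,x,0)=0$. Then data in $H^s$, $s>5/2$, have a unique solution in $C^0_tH^s\cap C^1_tH^{s-1}$. Its lifespan and norm are controlled by the norm of the data, and higher regularity persists.

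**(H2)** ([11, §1], [20].) Consider a homogeneous linear system with $A^i\in W^{2,\infty}$, bounded zeroth-order coefficients, and a Lipschitz symmetrizer. Then $\|v(t)\|_{L^2}\le C\|v(0)\|_{L^2}$. If $c_1$ exceeds all characteristic speeds, a solution in $\mathcal C$ that vanishes on the base of $\mathcal C$ vanishes in $\mathcal C$.

## 3. The characteristic equations are symmetric

**Lemma 2.** At an admissible state, $E(\lambda')M\lambda$ is symmetric in the bivectors $\lambda,\lambda'$. The variation of $W'$ under $\dot\omega=\kappa\lambda$ alone is
$$-JM\lambda-E(\lambda)I.$$

*Proof.* At first, regard the eight forms $e^a,f^a$ as free anticommuting generators. We have $U_e\lambda'=0$ because $\Lambda^5V=0$. Applying $j_e$ and using $j_e\lambda'=-\lambda'\cdot e$ gives the first of the identities
$$(\lambda'\cdot e)U_e=FM\lambda',\qquad(\lambda\cdot f)U_f=-FM\lambda.$$
The second is proved in the same way.

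The left sides are the derivatives of $U$ under a rotation of $e$ and a rotation of $f$. These rotations commute, and they change $F$ by $-E(\lambda')$ and $E(\lambda)$ respectively. Equality of the mixed derivatives gives
$$E(\lambda')M\lambda-E(\lambda)M\lambda'=F\,H(\lambda',\lambda),\tag{5}$$
where $H(\lambda',\lambda)=(\lambda\cdot f)M_f\lambda'+(\lambda'\cdot e)M_e\lambda$. Setting $F=0$ proves the first claim.

Apply to (5) the antiderivation $e\mapsto\xi$, $f\mapsto0$. Evaluate at the state, with $\xi=\kappa_f$. Writing $E_\xi(\lambda)=\lambda_{ab}\xi^af^b$, we get
$$E_\xi(\lambda')M\lambda+E(\lambda')\xi M_e\lambda-E_\xi(\lambda)M\lambda'-E(\lambda)\xi M_e\lambda'=\kappa H(\lambda',\lambda).$$
Put $\lambda'=K_\nu$, multiply on the left by $dx^\nu$, and sum:
$$JM\lambda+F'\xi M_e\lambda+E_\xi(\lambda)W+E(\lambda)I=-\kappa H(K,\lambda).\tag{6}$$

On the other hand, the variation of $W'$ is
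$$\kappa\big\{-M[\lambda,K]-(\lambda\cdot e)M_eK+(K\cdot e)M_e\lambda\big\}.$$
Lorentz invariance of $MK$ says that
$$M[\lambda,K]+(\lambda\cdot e)M_eK+(\lambda\cdot f)M_fK=0.$$
So the variation equals $\kappa H(K,\lambda)$. Now use (6) with $F'=W=0$. ∎

To an amplitude $\chi$ associate the variation $\dot u=T_\kappa\chi$ with $\dot f=\dot{\bar\omega}=0$ and
$$\dot e=\varphi\kappa\kappa_f,\qquad\dot\omega=\kappa\lambda,\qquad\dot R=\varphi\kappa\,\iota_XR+\kappa\kappa_eh,\qquad\dot{\bar R}=\kappa\kappa_f\bar h.$$

**Proposition 3.** Let the state be admissible with $E$ invertible, and let $\kappa\ne0$ be real or complex.

(a) The kernel of $T_\kappa$ is $\mathbb G_\kappa$. Its range is the set of variations with
$$\kappa\wedge\dot u=0,\qquad\dot f=\dot{\bar\omega}=0,\qquad\dot F=\dot F'=\dot B=\dot{\bar B}=0.$$

(b) For $\dot u=T_\kappa\chi$ and any amplitude $\chi_1$, the symmetric bilinear form of (4) satisfies
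$$\mathcal S_\kappa(\chi_1,\chi)=h_1\dot G+\bar h_1\dot{\bar G}-\alpha_1\dot W-\varphi_1\dot W'.\tag{7}$$

(c) For such $\dot u$, the tuple $\dot\Phi$ and the functional $\mathcal S_\kappa(\cdot,\chi)$ determine each other by linear maps independent of $\kappa$.

*Proof.* (a) The condition $\kappa\wedge\dot u=0$ gives $\dot e=\kappa\xi$ and $\dot\omega=\kappa\lambda$. Then $\dot F=\kappa\langle\xi,f\rangle$, which vanishes exactly when $\xi=\varphi\kappa_f$ for some $\varphi$. Next, $\dot F'=\kappa(E(\lambda)-\varphi J)$, which vanishes exactly when $E(\lambda)=\kappa\alpha+\varphi J$ for some $\alpha$.

Put $R_1=\dot R-\varphi\kappa\,\iota_XR$. Subtracting $\varphi\kappa\,\iota_XB=0$ from $\dot B$ gives $\dot B=\mu j_eR_1$. So $\dot B=0$ says that $R_1$ is an algebraic curvature tensor, which is symmetric in its two pairs of indices. Together with $\kappa\wedge R_1=0$, this is equivalent to $R_1\in{\rm Sym}^2(\kappa\wedge T^*)$, that is, $R_1=\kappa\kappa_eh$. The tensor $h$ is unique up to symmetrized products with $\kappa$. The same argument applies to $\dot{\bar R}$.

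(b) The identity $\iota_XF=0$ gives $\iota_Xf=\kappa_e$. Subtracting $\varphi\kappa\,\iota_XG=0$ from $\dot G$ yields the first formula below. The next two are direct, and the last uses Lemma 2:
$$\begin{aligned}
\dot G&=\kappa\kappa_e(\mu eh-\varphi M),\qquad
\dot{\bar G}=\kappa\kappa_f(\bar\mu f\bar h+\varphi M),\\
\dot W&=\kappa(M\lambda+\varphi I),\\
\dot W'&=M(\kappa\kappa_eh-\kappa\kappa_f\bar h)-JM\lambda-E(\lambda)I+\varphi w.
\end{aligned}$$
The terms of (7) containing a tensor amplitude agree with the polarization of (4). Since $-\alpha_1\kappa=E(\lambda_1)-\varphi_1J$, the other terms sum to
$$E(\lambda_1)M\lambda+\varphi E(\lambda_1)I+\varphi_1E(\lambda)I-\varphi_1\varphi(JI+w).$$
This is symmetric by Lemma 2, and it is the polarization of the second line of (4).

(c) Linearizing (1) gives $j_e\dot G=0$. This says that the tensor dual to $\dot G$ is symmetric, so its pairings with symmetric $h_1$ determine it. The same holds for $\dot{\bar G}$. The pairings with $\alpha_1$ and $\varphi_1$ determine $\dot W$ and $\dot W'$. ∎

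## 4. The evolution system

Fix a regular state $u_*$. In §§4–5 all states lie in a small neighbourhood of $u_*$, and $|k|=1$.

Call $\tau$ a *physical speed* if $N_{\tau dt+k}\ne0$. By (R2), continuity and homogeneity, the physical speeds of $u_*$ are bounded and bounded away from zero, uniformly in $k$.

### 4.1 Eliminating the time components

Choose an oriented orthonormal basis of $V$ in which $e^0$ is proportional to $dt$ at $u_*$. Define 3-forms $\sigma_a$ by $e^b\sigma_a=\delta^b_a\,e^0e^1e^2e^3$. Write
$$G=G^{ab}\sigma_a\,j_b\mathsf v,\qquad B=B^{ab}\sigma_av_b,\qquad C^{ab}=G^{ab}+\mathrm iB^{ab}.$$
Define $\bar C^{ab}$ in the same way from $f$, in a basis adapted to $f$.

For a parameter $\gamma>1$, impose the *closure conditions*
$$F_0=F'_0=W_0=W'=0,\qquad C^{i0}=\gamma C^{0i},\qquad C^{(ij)}=\gamma\delta^{ij}C^{00},\tag{8}$$
together with the same conditions on $\bar C$.

**Lemma 4.** There is a linear map $L$, smooth in $(e,f)$, such that every tuple of forms $\Phi$ satisfying the linear relations (1) and (8) has $\Phi_0=L\underline\Phi$.

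Define $\mathcal B(k)\underline\Phi=k\wedge L\underline\Phi$. Its range lies in $\{\underline F=\underline F'=\underline W=0\}$. Its restriction $\mathcal B_1(k)$ to this subspace has a smooth symmetrizer. At $u_*$, the eigenvalues of $\mathcal B_1(k)$ tend to infinity in modulus as $\gamma\to\infty$, uniformly in $k$.

*Proof.* The $F,F',W,W'$ components of $L$ are zero. For the others we compute modulo terms linear in $F=\underline F$.

We have $j_0j_1\mathsf v=v_2v_3$ and $j_2j_3\mathsf v=-v_0v_1$, and cyclically. So (1) reads $C^{[ij]}=\mathrm i\epsilon_{ijl}C^{[0l]}$. Put $\zeta^b=C^{0b}$. Then (8) gives $C^{ab}=(\Gamma^a\zeta)^b$, where $\Gamma^0=1$ and
$$(\Gamma^i\zeta)^0=\gamma\zeta^i,\qquad(\Gamma^i\zeta)^j=\gamma\delta^{ij}\zeta^0+\mathrm i\,\tfrac{1-\gamma}2\,\epsilon_{ijl}\zeta^l.$$
These matrices are Hermitian. For a unit vector $p$, the eigenvalues of $p_i\Gamma^i$ are $\pm\gamma$ and $\pm(\gamma-1)/2$.

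For $\theta=\theta_ae^a$ put $\Gamma(\theta)=\theta_a\Gamma^a$. The $\mathbb C^4$-valued 3-form $C=(C^{ab}\sigma_a)_b$ satisfies
$$\theta\wedge C=\Gamma(\theta)\zeta\;e^0e^1e^2e^3.$$
At $u_*$ the matrix $\Gamma(dt)$ is a nonzero multiple of the identity, so it is definite nearby. Taking $\theta=dt$ shows that $\underline C$ determines $\zeta$, and hence $C_0$. Taking $\theta=k$ gives
$$k\wedge C_0=-\Gamma(k)\Gamma(dt)^{-1}\underline C.$$
This map is symmetrized by $\pm\Gamma(dt)^{-1}$. The claim about its eigenvalues follows from those of $p_i\Gamma^i$, because $k$ is not proportional to $dt$. The same argument applies to $\bar C$. ∎

Fix $\gamma$ so large that, at $u_*$, all eigenvalues of $\mathcal B_1$ exceed all physical speeds in modulus. Then fix $c$ larger than the moduli of all eigenvalues of $\mathcal B_1$.

From now on $\underline u$ and $u_0$ denote the spatial and time parts of the dynamical fields.

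**Lemma 5.** Near $u_*$, the conditions (8) are equivalent to $u_0=\mathcal U(\underline u,\mathsf b)$ for a smooth function $\mathcal U$.

Write $\mathcal U'=\partial\mathcal U/\partial\underline u$. At an admissible state, for variations with $\dot{\mathsf b}=0$, the difference $\dot u_0-\mathcal U'\dot{\underline u}$ is a linear function of $\dot\Phi$. If this difference vanishes, then $\dot\Phi_0=L\dot{\underline\Phi}$.

*Proof.* In massive gravity, (8) consists of $3+3+3+1+18=28$ real equations. The unknowns $(e_0,\omega_0,R_0)$ have $4+6+18=28$ components. Bigravity adds 18 equations and the 18 components of $\bar R_0$.

Suppose a variation of these unknowns at $u_*$ solves the linearized equations. Since $\Phi(u_*)=0$, the tuple $\dot\Phi$ satisfies (1) and (8). Also $\dot{\underline\Phi}=0$, so Lemma 4 gives $\dot\Phi=0$. Since $dt\wedge\dot u=0$, Proposition 3 and $N_{dt}=0$ give $\dot u=0$.

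The implicit function theorem now yields $\mathcal U$. The other statements follow by linearizing (8), which is linear in $\Phi$, and applying Lemma 4. ∎

**Lemma 6.** At $u_*$, the map $\dot{\underline u}\mapsto(\dot{\underline f},\dot{\underline{\bar\omega}},\dot{\underline\Phi})$ sends $\{k\wedge\dot{\underline u}=0\}$ onto the space of all such tuples annihilated by $k\wedge$. Its kernel has dimension $2n$.

*Proof.* We adjust the components in turn, each time leaving the earlier ones unchanged.

First choose $\dot{\underline f}$ and $\dot{\underline{\bar\omega}}$. The variation $\dot e=k\xi$ gives any $\dot{\underline F}$ divisible by $k$. The variation $\dot\omega=k\lambda$ gives any $\dot{\underline F}{}'$, because $E$ is invertible.

The functional $\chi_1\mapsto\alpha_1(\partial_t)$ vanishes on $\mathbb G_k$. Since $N_k=0$, it equals $\mathcal S_k(\cdot,\chi)$ for some $\chi$. By Proposition 3, the variation $T_k\chi$ has $\dot F=\dot F'=0$ and $\dot{\underline W}\ne0$.

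Finally, by (R1) we may write $\underline e=\sum_{i=1}^3\theta^iv_i$ with $k$ proportional to $\theta^3$. The variation $\dot{\underline R}=\theta^2\theta^3\rho_1+\theta^3\theta^1\rho_2$ changes $(\underline G,\underline B)$ by a nonzero multiple of
$$(v_1\rho_1+v_2\rho_2,\ j_1\rho_1+j_2\rho_2).$$
The bivector $\rho_i$ alone produces all of $v_i\Lambda^2V\oplus v_i^\perp$. These two spaces span $\Lambda^3V\oplus V$. The barred variables are treated in the same way.

The domain has dimension $4+6+12=22$ per dynamical metric. The kernel therefore has dimension $22-(2+1+1+8)=10$ in massive gravity, and $44-(10+2+1+1+16)=14$ in bigravity. ∎

Letting $k$ vary shows that $\underline u\mapsto\underline\Phi$ is a submersion. Hence there is a smooth local retraction $\mathsf p(\underline u,\mathsf b)$ onto $\{\underline\Phi=0\}$, with $\underline u-\mathsf p=O(\underline\Phi)$. By Lemma 4, the state with spatial part $\mathsf p$ and time part $\mathcal U(\mathsf p,\mathsf b)$ is admissible.

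### 4.2 The system

For each dynamical $p$-form in $u$, introduce a spatial $(p+1)$-form $z$ and a spatial $(p+2)$-form $y$. Forms of degree four are zero. Set $u_0=\mathcal U(\underline u,\mathsf b)$ and evolve by
$$\begin{aligned}
\partial_t\underline u&=dx^i\wedge\big(\mathcal U'(\mathsf p,\mathsf b)\,\partial_i\underline u+\partial_{\mathsf b}\mathcal U(\underline u,\mathsf b)\,\partial_i\mathsf b\big)+(Qu)_0-c\,\delta z,\\
\partial_tz&=c\,(\underline\Psi-\delta y),\\
\partial_ty&=c\,\underline dz.
\end{aligned}\tag{9}$$
This is a quasilinear first-order differential system. Because of $\mathsf p$, its principal symbol is always evaluated at an admissible state, even when the constraints are violated.

Since $\Psi_0=\partial_t\underline u-\underline du_0-(Qu)_0$, the first equation says
$$\Psi_0=-c\,\delta z+O(\underline\Phi),\tag{10}$$
with coefficients that also depend on $\nabla\underline u$. Every solution of the field equations near $u_*$ solves (9) with $z=y=0$.

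## 5. Strong hyperbolicity

We use the following **splitting principle**. Suppose a smooth matrix family preserves a flag of smooth subbundles. Suppose the maps induced on the successive quotients have smooth symmetrizers and pairwise disjoint spectra. Then the family has a smooth symmetrizer. Indeed, the Riesz projectors split the space smoothly into invariant subspaces, each isomorphic to one quotient, and one takes the orthogonal sum of the given inner products.

**Proposition 7.** The symbol of (9) has a symmetrizer that is smooth in the state and in $k$. Every admissible state near $u_*$ is regular.

*Proof.* The symbol acts on the space $Z_0$ of all $(\dot{\underline u},\dot z,\dot y)$ by
$$\mathcal A(\dot{\underline u},\dot z,\dot y)=\big(k\wedge\mathcal U'\dot{\underline u}+c\,\iota_k\dot z,\ \ c\,k\wedge\dot{\underline u}+c\,\iota_k\dot y,\ \ c\,k\wedge\dot z\big).$$
Here $\iota_k$ is Euclidean contraction. We need only consider admissible states.

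**Step 1: the unphysical blocks.** Define
$$\begin{aligned}
Z_1&=\{k\wedge\dot{\underline u}=0,\ \dot z=\dot y=0\},\\
Z_2&=Z_1\cap\{\dot{\underline f}=\dot{\underline{\bar\omega}}=0,\ \dot{\underline F}=\dot{\underline F}{}'=\dot{\underline W}=0\},\\
Z_3&=Z_2\cap\{\dot{\underline\Phi}=0\}.
\end{aligned}$$
By Lemma 6 these are smooth bundles, and $\dim Z_3=2n$.

The space $Z_1$ is invariant. Identify $Z_0/Z_1$ with $\{\iota_k\dot{\underline u}=0\}$. The induced map is $c(k\wedge{}+\iota_k)$ acting on $\dot{\underline u}+\dot z+\dot y$. It is symmetric, with eigenvalues $\pm c$.

For $\dot{\underline u}\in Z_1$ put $\dot u_0=\mathcal U'\dot{\underline u}$. Then $k\wedge\dot u=-dt\wedge\mathcal A\dot{\underline u}$. Each constraint is a wedge polynomial, so $\dot\Phi=\dot u\wedge\partial\Phi/\partial u$. Multiplying this by $k$ and using Lemma 5 gives the intertwining relation
$$\dot{\underline\Phi}[\mathcal A\dot{\underline u}]=k\wedge\dot\Phi_0=\mathcal B(k)\,\dot{\underline\Phi}[\dot{\underline u}].\tag{11}$$

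The $f$ and $\bar\omega$ components of $\mathcal U'$ vanish. So (11) shows that $\mathcal AZ_1\subset Z_2$, that $Z_3$ is invariant, and that $\mathcal A$ induces $\mathcal B_1$ on $Z_2/Z_3$. The first three quotients thus have smooth symmetrizers. Their spectra are $\{\pm c\}$, $\{0\}$ and ${\rm spec}\,\mathcal B_1$.

**Step 2: the physical eigenvectors.** Let $\kappa=\tau dt+k$, and let $\underline T(\tau)\chi\in Z_1$ be the spatial part of $\dot u=T_\kappa\chi$. The equation $\kappa\wedge\dot u=0$ gives $\tau\dot{\underline u}=k\wedge\dot u_0$. By Lemma 5 and Proposition 3(c),
$$(\mathcal A-\tau)\underline T(\tau)\chi=k\wedge(\mathcal U'\dot{\underline u}-\dot u_0)=Y\,\mathcal S_\kappa(\cdot,\chi)\tag{12}$$
for a linear map $Y$ independent of $\tau$.

If $\chi\in\ker\mathcal S_\kappa$, then $\dot\Phi=0$ and $\dot u_0=\mathcal U'\dot{\underline u}$. So $\underline T(\tau)$ injects $N_\kappa$ into $\ker(\mathcal A|_{Z_3}-\tau)$.

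Conversely, complete a vector in that kernel by $\dot u_0=\mathcal U'\dot{\underline u}$. Then $\kappa\wedge\dot u=0$ and $\dot\Phi=0$, so Proposition 3 applies. Hence
$$N_{\tau dt+k}\cong\ker(\mathcal A|_{Z_3}-\tau).\tag{13}$$

By (R3), at $u_*$ the map $\mathcal A|_{Z_3}$ is diagonalizable, and its eigenvalues are the physical speeds. By the choice of $\gamma$ and $c$, the four blocks have disjoint spectra at $u_*$, and hence nearby.

**Step 3: the physical symmetrizer.** Fix $k_*$ and a physical speed $\tau_j$ of $(u_*,k_*)$, with multiplicity $n_j$. Choose a real complement $\mathbb Y$ of $\mathbb G_{\tau_jdt+k_*}$ in $\mathbb X$, and a basis of $\mathbb Y$. It remains a complement of $\mathbb G_\kappa$ for nearby $(u,k)$ and nearby complex $\tau$.

Let $S(\tau)$ be the symmetric matrix of $\mathcal S_\kappa$ on $\mathbb Y$, and restrict $\underline T$ to $\mathbb Y$. The functional $\mathcal S_\kappa(\cdot,\chi)$ vanishes on $\mathbb G_\kappa$, so it is determined by its restriction to $\mathbb Y$. Therefore (12) becomes
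$$(\mathcal A-\tau)\underline T(\tau)=Y_1(\tau)S(\tau),\tag{14}$$
with $Y_1$ holomorphic near $\tau_j$.

At $(u_*,k_*)$, the restriction $S_1$ of $S'(\tau_j)$ to $\ker S(\tau_j)$ is definite, with some sign $\epsilon_j$. By the Schur complement formula, $S^{-1}$ has a simple pole at $\tau_j$, with residue $S_1^{-1}\oplus0$.

Take a small fixed circle about $\tau_j$. For $(u,k)$ near $(u_*,k_*)$ define
$$P_j=\frac{\epsilon_j}{2\pi\mathrm i}\oint\underline T(\tau)\,S(\tau)^{-1}\,\underline T(\tau)^{\mathsf T}\,d\tau.$$
This matrix is real, symmetric and smooth in $(u,k)$. It has three further properties.

- *$\mathcal AP_j$ is symmetric.* By (14) and Cauchy's theorem, it equals the same integral with an extra factor $\tau$.
- *The range of $P_j$ lies in that of the Riesz projector $\Pi_j$ of $\mathcal A$ for this circle.* By (14), the integrand of $(1-\Pi_j)P_j$ is $(1-\Pi_j)(\mathcal A-\tau)^{-1}Y_1\underline T^{\mathsf T}$. This is holomorphic inside the circle.
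- *$P_j$ is positive semidefinite, with the same range as $\Pi_j$.* At $(u_*,k_*)$ it has $n_j$ positive eigenvalues, by the residue formula and (13). These persist nearby, and its rank is at most ${\rm rank}\,\Pi_j=n_j$.

Thus $P=\sum_jP_j$ is positive semidefinite with range $Z_3$, and $\mathcal AP$ is symmetric. The inverse of $P|_{Z_3}$ is then a smooth symmetrizer of $\mathcal A|_{Z_3}$ near $(u_*,k_*)$.

Symmetrizers form a convex cone, so a finite partition of unity on the sphere gives one for all $k$. The splitting principle now gives a symmetrizer of $\mathcal A$.

**Step 4: openness.** Condition (R1) and $N_{dt}=0$ are open. Near $u_*$, the map $\mathcal A|_{Z_3}$ is diagonalizable with real nonzero eigenvalues. So (13) gives $N_k=0$ and the dimension count in (R3). Unit vectors in $\ker S(\tau)$ are close to the kernel at $(u_*,k_*,\tau_j)$, so $S'(\tau)$ remains definite on $\ker S(\tau)$. ∎

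## 6. Proof of Theorem A

**Solving (9).** Take $u_*=u^{\rm in}(x_0)$. Extend $\mathsf b$ from a neighbourhood of $(0,x_0)$ so that it is constant outside a compact set. Extend the coefficients of (9) to all $(\underline u,\mathsf b)$ by composing with a smooth map into a compact subset of their domain that is the identity near $u_*$. Cut off the zeroth-order terms for large $|x|$. By Proposition 7, (H1) applies to $(\underline u-\underline u_*,z,y)$.

Use the data $z=y=0$ and $\underline u_*+\vartheta(\underline u^{\rm in}-\underline u_*)$. Here $\vartheta$ is a cutoff supported in $B_{2\rho}$ and equal to one on $B_\rho$. Do the same for nearby data.

For small $\rho,\varepsilon,T$, the solutions are uniformly bounded in $H^s$ and solve the unmodified system (9) on $\mathcal C$. We take $c_1>c$. Since $s\ge4$, the solutions are $C^2$ with bounded derivatives. By Lemma 5, $u_0=\mathcal U(\underline u,\mathsf b)$ takes the given initial values.

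**Propagation of the constraints.** Here the coefficients in $O(\cdot)$ may depend on two derivatives of the solution, so they are bounded. From (9), (10) and (2),
$$\begin{aligned}
\partial_t(\delta z)&=c\,\delta\underline\Psi,\\
\partial_t\underline\Psi&=-c\,\underline d\,\delta z+O(\delta z,\underline\Psi,\underline\Phi,\nabla\underline\Phi),\\
\underline d\,\underline\Psi&=O(\underline\Psi,\underline\Phi).
\end{aligned}$$
The last line is a "constraint of the constraints" in the sense of [12].

Put $\Xi=\delta z+\underline\Psi$, regarded as taking values in the full spatial exterior algebra. Since $\delta^2=0$, the three equations combine to
$$\partial_t\Xi=c(\delta-\underline d)\Xi+O(\Xi,\underline\Phi,\nabla\underline\Phi).\tag{15}$$
Similarly, (2), (10) and $\Phi_0=L\underline\Phi$ give
$$\partial_t\underline\Phi=\mathcal B(dx^i)\,\partial_i\underline\Phi+D\,\Xi+D'\underline\Phi.\tag{16}$$
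Here $D$ depends smoothly on $u$, and $D'$ depends smoothly on $u$ and $\nabla u$.

Equations (15), (16) and the spatial derivatives of (16) form a homogeneous linear system for $(\Xi,\underline\Phi,\nabla\underline\Phi)$. Its symbol is block triangular. One diagonal block is symmetric with eigenvalues $\pm c$. The other consists of four copies of $\mathcal B(k)$. By Lemma 4 and the splitting principle, the system has a symmetrizer that is smooth in $(u,k)$.

Its unknowns vanish on the base of $\mathcal C$, so by (H2) they vanish in $\mathcal C$. Then $\Phi_0=L\underline\Phi=0$, and (10) gives $\Psi_0=0$. Hence $u$ solves the field equations. This proves part 1.

**Uniqueness.** Any other solution solves (9) with $z=y=0$ for as long as it stays near $u_*$. Its difference from our solution satisfies a homogeneous linear system, with the principal part of (9) evaluated on our solution and with bounded zeroth-order coefficients. By (H2) the difference vanishes. Continuity in $t$ then shows that the other solution never leaves the neighbourhood of $u_*$. This proves part 2.

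**Continuous dependence.** Apply the $L^2$ estimate of (H2) to the difference of two solutions of the extended system. This gives the Lipschitz bound. Interpolation with the uniform $H^s$ bound gives continuity in $H^{s'}$.

Finally, by part 2 the local solutions agree near $\Sigma$ where they overlap, so they patch together. Openness of regularity was proved in Proposition 7. ∎

## 7. Proof of Theorem B

The vacuum states are admissible and satisfy (R1). There $M=M_\circ e^2$, with
$$M_\circ=-\tfrac12(\beta_1+2\beta_2+\beta_3).$$
Write $\kappa^2=g^{-1}(\kappa,\kappa)$. At the vacuum,
$$I=J=0,\qquad \lambda=\tfrac12\kappa_e\alpha_e,\qquad e^3\kappa\kappa_e=6\kappa^2,\qquad w=M\kappa\,\iota_XR=2\Lambda M_\circ\kappa^2.$$
Complete the squares in (4) with $h'=h-M_\circ\varphi e/\mu$ and $\bar h'=\bar h+M_\circ\varphi e/\bar\mu$. This gives
$$\mathcal S_\kappa=\mu\mathcal E_\kappa(h')+\bar\mu\mathcal E_\kappa(\bar h')+M_\circ\big[\kappa^2\alpha^2-(\kappa\cdot\alpha)^2+(3m^2-2\Lambda)\kappa^2\varphi^2\big],\tag{17}$$
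where
$$\mathcal E_\kappa(h)=\kappa^2\big(({\rm tr}\,h)^2-h_{ab}h^{ab}\big)-2({\rm tr}\,h)\,h_{ab}\kappa^a\kappa^b+2\kappa^ah_{ab}h^{bc}\kappa_c.$$

So (17) is a direct sum of the symbols of the linearized Einstein, Maxwell and wave operators. Assume $m^2\ne0$ and $3m^2\ne2\Lambda$. Then $N_\kappa=0$ unless $\kappa^2=0$. For $\kappa=\pm dt+k$ with $|k|=1$, the space $N_\kappa$ is represented by spatial transverse traceless $h',\bar h'$, spatial transverse $\alpha$, and arbitrary $\varphi$. It has dimension $n$. On these amplitudes,
$$\mathcal S_{\tau dt+k}=(\tau^2-1)\Big\{\mu|h'|^2+\bar\mu|\bar h'|^2-M_\circ\big(|\alpha|^2+(3m^2-2\Lambda)\varphi^2\big)\Big\}.\tag{18}$$

**Part 1.** If $m^2>\max(0,2\Lambda/3)$, then $M_\circ<0$ and the expression in braces is positive definite. So the vacuum is regular. Regularity is open and involves the connections only through $K$.

**Part 2.** Take $u_*$ to be the Minkowski state. It is a constant solution of (9), so §6 applies on all of $\mathbb R^3$ without spatial cutoffs.

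**Part 3.** Keep the vacuum values of $e,f,R,\bar R$, and set
$$K=\varepsilon\,\ell\,\ell_ev_2,\qquad\ell=dt-dx^1.$$
Directly, $F'=W=0$. The scalar $W'$ is Lorentz invariant and homogeneous of degree four in $\ell$. A boost rescales $\ell$ and fixes $v_2$, so $W'=0$. The state is therefore admissible.

Take $k=dx^1$ and $\kappa=dt+dx^1$. Then $J=\varepsilon(\ell\cdot\kappa)\,\ell\wedge dx^2$, and $w$ changes only at order $\varepsilon^2$. On the $n$-dimensional space used in (18), the first-order change of (4) is
$$2\varphi\,\kappa\alpha\,(ME^{-1}J+I)=2\varepsilon(M_\circ+\beta_1+\beta_2)(\ell\cdot\kappa)^2\alpha_2\varphi=4\varepsilon(\beta_1-\beta_3)\alpha_2\varphi.$$

Put $\tau=1+\varepsilon\sigma$. Restrict $\mathcal S_{\tau dt+k}$ to a complement of the gauge directions that contains this space, take the Schur complement onto this space, and divide by $\varepsilon$. As $\varepsilon\to0$, the result converges locally uniformly in $\sigma\in\mathbb C$ to
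$$2\sigma\{\cdots\}+4(\beta_1-\beta_3)\alpha_2\varphi,$$
with the braces of (18). The determinant of this form is a nonzero polynomial in $\sigma$. It vanishes when
$$\sigma^2=\frac{(\beta_1-\beta_3)^2}{M_\circ^2\,(3m^2-2\Lambda)}<0.$$
By Rouché's theorem, there are non-real roots $\tau$ for all small $\varepsilon\ne0$. ∎

**Remark.** In massive gravity with $\beta_3=0$, no smallness of the Weyl tensor of $g$ is needed. In that case $M$ is divisible by $e$, so $R$ enters (4) only through $eR$ and its variation. Both are fixed by $G=0$ and the formula for $\dot G$. Hence (4) is independent of $R$.

## 8. Existence of initial data

**Proposition 8.** In massive gravity with flat reference metric, $\Lambda=0$ and $m^2>0$, the initial data near Minkowski data in $H^s(\mathbb R^3)$ form a smooth Hilbert manifold. Its tangent space at Minkowski data is the space of all solutions of the linearized constraints.

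*Proof.* In this proof all forms are spatial, and we drop the underlines. Let $\mathcal H$ be the algebra of forms $\theta$ with $\theta,d\theta\in H^s$. Take $(e-dx^iv_i,\omega)\in\mathcal H$, and set
$$R=d\omega+\tfrac12[\omega,\omega],\qquad\Theta=de+\omega\cdot e.$$
If $F=\Theta=0$, differentiation gives $F'=B=0$. So by Lemmas 4 and 5, small initial data correspond to the zeros of the polynomial map $(F,\Theta,W,G)$, which takes values in $\mathcal H$.

The derivative of this map at Minkowski data is a Fourier multiplier. By the implicit function theorem, it suffices to find a bounded right inverse.

*The multiplier is onto at every frequency $\xi$.* The variation $\dot e$ gives any $\dot F$, and then $\dot\omega$ gives any $(\dot\Theta,\dot W)$. Keeping these three zero, we must obtain every value of
$$\dot G=\mu e\,(\mathrm i\xi\wedge\dot\omega)-M_\circ e^2\dot e.$$
For $\xi=0$, use $\dot e=\theta v_0+\phi e$, with $\theta$ a covector and $\phi$ a scalar. For $\xi\ne0$, let $p_{ij}$ be symmetric and traceless. The variation $\dot\omega^{0i}=p_{ij}dx^j$ gives a nonzero multiple of $p_{ij}\xi_j$ in the three components containing $v_0$. The variation $\dot e^i=p_{ij}dx^j$, with its torsion-free connection, gives a nonzero multiple of $p_{ij}\xi_i\xi_j$ in the remaining component. By compactness, there are uniformly bounded right inverses on bounded sets of frequencies.

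*Large frequencies.* Put $k=\xi/|\xi|$. Given a target $(F_1,\Theta_1,W_1,G_1)$, seek $(e_1,\omega_1,R_1)$ annihilated by $k\wedge$, and set
$$\dot\omega=\omega_1+\frac{\iota_kR_1}{\mathrm i|\xi|},\qquad\dot e=e_1+\frac{\iota_k(\Theta_1-\dot\omega\cdot e)}{\mathrm i|\xi|}.$$
Then $\dot R=R_1$. Impose
$$R_1\cdot e=\mathrm i\xi\wedge\Theta_1,\qquad\dot F'=\mathrm i\xi\wedge F_1-\langle\Theta_1,f\rangle,\qquad\iota_k\dot F=\iota_kF_1,$$
together with $\dot W=W_1$ and $\dot G=G_1$. The first equation gives $\dot\Theta=\Theta_1$. The next two then give $\dot F=F_1$.

The matrix of these equations differs from the surjection of Lemma 6 by terms of size $|\xi|^{-1}$. Their right sides are bounded by the $\mathcal H$-weighted size of the target. So they have solutions with $\dot e$, $\dot\omega$, $\xi\wedge\dot e$ and $\xi\wedge\dot\omega$ bounded by that size, uniformly for large $|\xi|$. ∎
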